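\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\uu}{\underline{U(1)}}
\newcommand{\pa}{\partial}

\title{A Short Proof of the Classification\\ of Bundle 2-Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Johnson's result that bundle 2-gerbes with
connection and curvings are classified by Deligne cohomology. The proof uses
the Godement resolution, for which Murray's complex is always exact. It needs
neither \v{C}ech cocycles for bundle 2-gerbes nor any gluing of bundle gerbes.
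\end{abstract}

\section{Introduction}

A $U(1)$-bundle with connection on a manifold $M$ is determined up to
isomorphism by a class in the Deligne cohomology group $H^1(M,\cD^1)$. The
group $H^2(M,\cD^2)$ plays the same role for Murray's bundle gerbes with
connection and curving (\cite{mur}, \cite{must}). The next objects in the
hierarchy are the bundle 2-gerbes of Carey, Murray and Wang \cite{camuwa} and
Stevenson (\cite{ste}, \cite{ste2}). The main result about them in Johnson's
thesis \cite[Proposition 4.2]{joh} is that the $D$-stable isomorphism classes
of bundle 2-gerbes with connection and curvings form a group isomorphic to
$H^3(M,\cD^3)$. Our aim is a simpler proof of this result.

Johnson extracts a \v{C}ech cocycle from a bundle 2-gerbe and follows it
through each change of choices. The hard part is injectivity, and for this he
quotes Stevenson's theorem that a bundle 2-gerbe is trivial when its class in
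$H^4(M,\Z)$ vanishes (\cite[Chapter 12]{ste}, \cite[\S\S 10--11]{ste2}). That
theorem rests on higher descent, by which locally defined bundle gerbes are
glued along isomorphisms and coherent transformations. The account in
\cite{cjmsw} refers to Johnson for the proof. An argument using higher stacks
would also start from descent for bundle gerbes, as proved in \cite{nisc}.

By contrast the \emph{curvature} of a bundle gerbe is easy to construct,
because of Murray's observation \cite{mur} that
\[
0\to\Omega^n(M)\to\Omega^n(X)\to\Omega^n(X^{[2]})\to\cdots
\]
is exact for a surjective submersion $X\to M$. This fails for $U(1)$-valued
functions. It becomes true again if a function is replaced by an arbitrary
family of germs, one at each point. Every bundle has a section in this rough
sense. Such a section has a covariant derivative in the Godement resolution,
and \emph{if the derivative vanishes then the section is smooth}. We can
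therefore calculate globally, as though all bundles were trivial. Each
isomorphism that we need is written down as a rough section, and its
smoothness and coherence then follow from $\delta\delta=0$.

The closest earlier work in method is that of Kottke and Melrose \cite{kome}.
They classify bundle gerbes and bigerbes, without connections, by means of a
version of Murray's complex for \v{C}ech cochains on suitable covers.
Stevenson developed a singular theory of bundle gerbes and noted that it
extends to bundle 2-gerbes \cite[Chapter 4 and Note 11.1]{ste}. The idea of
representing a Deligne class by a rough cochain with smooth coboundary comes
from Cheeger and Simons \cite{chsi} and from the sparks of Harvey, Lawson and
Zweck (\cite{hlz}, \cite{hala}). Lemma \ref{bun} is an analogue of the
description of bundles with connection by Hopkins and Singer \cite{hosi}. What
we add is the use of rough sections to build products, associators and
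trivialisations directly. The only results we assume are textbook facts about
sheaves and the construction of a bundle from transition functions. In
particular we assume neither Stevenson's theorem nor the classification of
bundle gerbes.

In Section 2 we set up the resolution. Sections 3 and 4 apply it to bundles
and to bundle gerbes. Section 5 recalls the definitions for bundle 2-gerbes and
Section 6 proves the classification. In Section 7, which is not needed for the
proof, we check that our isomorphism is the one given by Johnson's cocycle.

We end with some conventions. We write $U(1)=\R/2\pi\Z$ additively, so that
$d\log$ becomes $d$. A \emph{bundle} is a principal $U(1)$-bundle with
connection, $F_L$ is the curvature of $L$, and isomorphisms preserve
connections. Bundle gerbes and bundle 2-gerbes always carry a connection and
curvings. The tensor product of two sections is written $s+t$ and the dual of
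a section is written $-s$. We identify $L\otimes L^*$ with the trivial bundle
by the rule $s-s=0$, and we suppress the canonical isomorphisms which reorder
tensor factors.

\section{Sheaf Cohomology and Sparks}

By a \emph{sheaf} $\cF$ we mean a contravariant functor from manifolds to
Abelian groups which restricts to a sheaf on each manifold. Let $\cE$ be the
complex of sheaves
\[
\uu\xrightarrow{d}\Omega^1\xrightarrow{d}\Omega^2\xrightarrow{d}\cdots
\]
with $\uu$ in degree zero. The Deligne complex is the quotient
$\cD^n=\cE/\Omega^{>n}$, and $H^n(M,\cD^n)$ denotes its hypercohomology.

We recall Godement's resolution \cite[Chapter II, \S 4]{god}. Define
\[
G\cF(N)=\prod_{x\in N}\cF_x .
\]
An element $c$ of this group is an arbitrary choice of a germ $c(x)$ at each
point. It pulls back along a smooth map by the rule $(f^*c)(x)=f^*(c(f(x)))$.
Thus $G\cF$ is again a sheaf. It is flabby and contains $\cF$. If $Q\cF$
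denotes the quotient sheaf $G\cF/\cF$, then the sequence
\[
0\to\cF\to G\cF\to GQ\cF\to GQ^2\cF\to\cdots
\]
is exact and depends additively on $\cF$. Apply this to each term of $\cE$ and
let $(K,D)$ be the total complex, so that
\[
K^n=G\Big(\bigoplus_{i+k=n}Q^i\cE^k\Big),\qquad K^0=G\uu .
\]
Then $\cE$ is a subcomplex of $K$, the inclusion is a quasi-isomorphism, and
$D$ commutes with pullbacks. We call elements of $K^n(N)$ \emph{cochains} and
say that those in $\cE^n(N)$ are \emph{smooth}.

\begin{definition}
A \emph{spark} is a cochain $c$ such that $Dc$ is smooth.
\end{definition}

\begin{lemma}\label{spark}
A spark of degree zero is smooth. For $n\geq1$, a spark of degree $n$ is
locally of the form $\alpha-Db$ with $\alpha$ a smooth $n$-form, and
\begin{equation}\label{del}
H^n(M,\cD^n)\cong\{\text{sparks in }K^n(M)\}\,/\,DK^{n-1}(M).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims say that $K/\cE$ is an exact complex of sheaves, which is
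true because $\cE\to K$ is a quasi-isomorphism. Put $C=K/\Omega^{>n}$. The
inclusion $\cD^n\to C$ has cokernel $K/\cE$, so $H^n(M,\cD^n)=H^n(M,C)$. For
$i\leq n$ the sheaf $C^i=K^i$ is flabby and has no higher cohomology. The
spectral sequence $E_1^{i,k}=H^k(M,C^i)\Rightarrow H^{i+k}(M,C)$ therefore
identifies $H^n(M,C)$ with the $n$th cohomology of the global sections of $C$.
This is the right hand side of \eqref{del}.
\end{proof}

Let $\pi:X\to M$ be a surjective submersion with fibre powers $X^{[k]}$, where
$X^{[0]}=M$. Let $\pi_i$ omit the $i$th entry and put
$\delta=\sum_i(-1)^{i-1}\pi_i^*$. The next lemma uses Murray's contracting
homotopy, with a choice at each point in place of his partition of unity.

\begin{lemma}\label{exact}
For every $n$ the following sequence is exact:
\[
0\to K^n(M)\xrightarrow{\pi^*}K^n(X)\xrightarrow{\delta}K^n(X^{[2]})
\xrightarrow{\delta}K^n(X^{[3]})\xrightarrow{\delta}\cdots
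\]
\end{lemma}

\begin{proof}
For each $m\in M$ choose a section $\xi_m$ of $\pi$ near $m$. Over its domain
define $\tau_m:X^{[k]}\to X^{[k+1]}$ by $\tau_m(x)=(\xi_m(\pi(x)),x)$. Then
$\pi_1\tau_m=1$ and $\pi_{i+1}\tau_m=\tau_m\pi_i$. For $c\in K^n(X^{[k+1]})$
and a point $x\in X^{[k]}$ lying over $m$, put
$(\Lambda c)(x)=(\tau_m^*c)(x)$. The points $x$ and $\pi_i(x)$ lie over the
same $m$, so the identities for $\tau_m$ give $\Lambda\pi^*=1$ and
$\Lambda\delta+\delta\Lambda=1$.
\end{proof}

Since $\pi^*$ is injective we shall omit pullbacks along surjective submersions
from the notation. Thus a cochain on $X$ lies in $K^n(M)$ exactly when $\delta$
annihilates it.

\section{$U(1)$-Bundles}

\begin{definition}
A \emph{rough section} of a bundle $L\to N$ is a choice of a germ of a smooth
section at each point of $N$.
\end{definition}

Rough sections always exist, and $K^0(N)$ acts on them freely and transitively.
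They may be pulled back, added and negated germ by germ. We regard a smooth
section as a rough one by taking all of its germs.

Let $A$ be the connection form of $L$. Locally a rough section is $s=\sigma+u$,
with $\sigma$ a smooth section and $u$ a cochain of degree zero. Define
\[
\nabla s=\sigma^*A+Du .
\]
For smooth $g$ we have $(\sigma+g)^*A=\sigma^*A+Dg$, so this does not depend on
$\sigma$ and gives a global cochain $\nabla s\in K^1(N)$. The operator $\nabla$
commutes with pullbacks, sums and negatives, and
\[
\nabla(s+u)=\nabla s+Du,\qquad D\nabla s=F_L .
\]
A \emph{flat} section is a smooth section $s$ with $\nabla s=0$.

\begin{lemma}\label{bun}
\textup{(i)} A rough section with $\nabla s=0$ is flat.

\textup{(ii)} Every spark $c\in K^1(N)$ equals $\nabla s$ for a rough section
$s$ of some bundle on $N$.
\end{lemma}

\begin{proof}
(i) Locally $Du=-\sigma^*A$, so $u$ is smooth by Lemma \ref{spark}.

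(ii) By Lemma \ref{spark} there is an open cover on which
$c=A_\alpha+Du_\alpha$ with $A_\alpha$ smooth. The cochain
$g_{\alpha\beta}=u_\alpha-u_\beta$ satisfies
$Dg_{\alpha\beta}=A_\beta-A_\alpha$, so it is smooth. Hence there is a bundle
with local sections $\sigma_\beta=\sigma_\alpha+g_{\alpha\beta}$ and local
connection forms $A_\alpha$. The rough sections $\sigma_\alpha+u_\alpha$ agree
on overlaps and define $s$.
\end{proof}

For a bundle $L\to X^{[k]}$ let
$\delta L=\pi_1^{-1}L\otimes\pi_2^{-1}L^*\otimes\cdots$. A rough section $s$ of
$L$ gives a rough section $\delta s$ of $\delta L$, and
$\nabla\delta s=\delta\nabla s$. The factors of $\delta\delta L$ cancel in
pairs, so this bundle is canonically trivial and $\delta\delta s=0$.

\begin{lemma}\label{lift}
If $t$ is a rough section of $\delta L$ with $\delta t=0$, then $t=\delta s$
for a rough section $s$ of $L$.
\end{lemma}

\begin{proof}
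Take any rough section $s_0$. The cochain $t-\delta s_0$ is annihilated by
$\delta$, so it equals $\delta u$ by Lemma \ref{exact}. Put $s=s_0+u$.
\end{proof}

\section{Bundle Gerbes}

Two submersions will soon appear together. For the one belonging to a bundle
gerbe we write $\pa$ in place of $\delta$. As in \cite{brmc} we describe the
product by a section.

\begin{definition}\cite{mur}
A \emph{bundle gerbe} $(P,Y,N)$ consists of a surjective submersion $Y\to N$, a
bundle $P\to Y^{[2]}$, a flat section $\mu$ of $\pa P$ with $\pa\mu=0$, and a
curving $\eta\in\Omega^2(Y)$ with $\pa\eta=F_P$. Its \emph{curvature} is the
3-form $\omega$ on $N$ which pulls back to $d\eta$.

A \emph{$D$-trivialisation} is a bundle $J\to Y$ with $F_J=\eta$, together with
an isomorphism $\pa J\cong P$ under which the section $0$ of $\pa\pa J$
corresponds to $\mu$.
\end{definition}

The section $\mu$ is the product $P_{12}\otimes P_{23}\to P_{13}$, and
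$\pa\mu=0$ is its associativity. The analogue of a rough section at this level
of the hierarchy is the following.

\begin{definition}
A \emph{marking} of $(P,Y,N)$ is a rough section $p$ of $P$ and a cochain
$b\in K^1(Y)$ such that
\[
\pa p=\mu,\qquad \pa b=\nabla p .
\]
The \emph{spark of the marking} is $c=\eta-Db$. A rough section $j$ of a
$D$-trivialisation is \emph{adapted} to the marking if $\pa j=p$ and
$\nabla j=b$.
\end{definition}

Since $\pa c=F_P-D\nabla p=0$ and $Dc=\omega$, the cochain $c$ is indeed a
spark in $K^2(N)$. Markings pull back, add under tensor products and change
sign under duals, and so do their sparks.

\begin{lemma}\label{ger}
\textup{(i)} Every bundle gerbe has a marking.

\textup{(ii)} Every spark $c\in K^2(N)$ is the spark of a marking of some
bundle gerbe on $N$.
\end{lemma}

\begin{proof}
(i) Lemma \ref{lift} gives $p$ with $\pa p=\mu$. Then
$\pa\nabla p=\nabla\mu=0$, so Lemma \ref{exact} gives $b$.

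(ii) By Lemma \ref{spark} we have $c=\eta-Db$, with $\eta$ smooth, on the
disjoint union $Y$ of an open cover of $N$. Then $D\pa b=\pa\eta$, so $\pa b$
is a spark. Lemma \ref{bun} gives a bundle $P\to Y^{[2]}$ and a rough section
$p$ with $\nabla p=\pa b$, and hence $F_P=\pa\eta$. Put $\mu=\pa p$. It is flat
because $\nabla\mu=\pa\pa b=0$, and $\pa\mu=\pa\pa p=0$.
\end{proof}

\begin{lemma}\label{triv}
Let $(p,b)$ be a marking of $(P,Y,N)$.

\textup{(i)} Every $D$-trivialisation has a rough section $j$ with $\pa j=p$.
For any such $j$ the cochain $\nabla j-b$ lies in $K^1(N)$.

\textup{(ii)} The spark of the marking is zero if and only if there is a
$D$-trivialisation with an adapted rough section.
\end{lemma}

\begin{proof}
(i) As a rough section of $\pa J$, $p$ satisfies $\pa p=0$, so Lemma \ref{lift}
gives $j$. Also $\pa(\nabla j-b)=\nabla p-\pa b=0$.

(ii) If $j$ is adapted then $\eta-Db=F_J-D\nabla j=0$. Conversely suppose that
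$Db=\eta$. Then $b$ is a spark, so Lemma \ref{bun} gives a bundle $J\to Y$ and
a rough section $j$ with $\nabla j=b$, and hence $F_J=\eta$. The rough section
$p-\pa j$ of $P\otimes\pa J^*$ has derivative $\nabla p-\pa b=0$, so it is
flat. It is therefore an isomorphism $\pa J\to P$ taking $\pa j$ to $p$, and
under it $0=\pa\pa j$ corresponds to $\pa p=\mu$.
\end{proof}

\section{Bundle 2-Gerbes}

Let $X\to M$ be a surjective submersion and let $(P,Y,X^{[2]})$ be a bundle
gerbe with curving $\eta$ and curvature $\omega$. For $k\geq2$ let $Y_k$ be the
manifold whose points consist of $(x_1,\dots,x_k)\in X^{[k]}$ together with a
point of $Y$ over $(x_i,x_l)$ for each $i<l$. Thus $Y_2=Y$, and
$Y_k\to X^{[k]}$ is a surjective submersion. We write $\pa$ for the operator
belonging to this submersion.

Omitting an index gives maps $Y_{k+1}\to Y_k$ which cover the $\pi_i$, and so
also maps between the fibre powers. Their alternating sum extends $\delta$ to
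cochains, bundles and rough sections on all of these spaces. It commutes with
$\pa$, $D$ and $\nabla$, and $\delta\delta=0$. In this notation the bundle
gerbe $P_{23}\otimes P_{13}^*\otimes P_{12}$ is $(\delta P,Y_3,X^{[3]})$. If
$(p,b)$ is a marking of $P$ with spark $c$, then $(\delta p,\delta b)$ is a
marking of $\delta P$ with spark $\delta c$.

\begin{lemma}\label{double}
If $u\in K^n(Y_k)$ satisfies $\pa u=0$ and $\delta u=0$, then $u=\delta v$ for
some $v\in K^n(X^{[k-1]})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exact} to $Y_k\to X^{[k]}$ and then to $X\to M$.
\end{proof}

\begin{definition}[\cite{ste}, \cite{joh}]
A \emph{bundle 2-gerbe} $\cP$ on $M$ consists of $X\to M$ and $(P,Y,X^{[2]})$
as above, together with
\begin{enumerate}
\item a 3-curving $\nu\in\Omega^3(X)$ with $\delta\nu=\omega$;
\item a product, which is a $D$-trivialisation $J\to Y_3$ of $\delta P$;
\item an associator, which is a flat section $a$ of $\delta J\to Y_4$ with
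$\pa a=0$ and $\delta a=0$.
\end{enumerate}
\end{definition}

The equation $\pa a=0$ is read in the trivial bundle
$\pa\delta J\cong\delta\delta P$. This trivialisation makes
$\delta J=J_{234}\otimes J_{134}^*\otimes J_{124}\otimes J_{123}^*$ descend to
the associator bundle $A_{1234}\to X^{[4]}$ of \cite[\S 4.3]{joh}, and
$\pa a=0$ says that $a$ is a section of that bundle. The equation $\delta a=0$
is the coherency condition. (Johnson presents bundles as bundle 0-gerbes, and
flat sections as their $D$-trivialisations.)

The dual $\cP^*$ is formed by dualising every bundle and negating every form
and section. The product $\cP\otimes\cP'$ has submersions $X\times_MX'$ and
$Y\times_MY'$, and is formed by pulling back both sets of data and adding them.

A $D$-trivialisation of $\cP$ is a bundle gerbe $R$ on $X$ with curvature $\nu$
and an isomorphism $\delta R\cong P$ compatible with the product and the
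associator. Like the product, this isomorphism is understood to be a stable
one. The compatibility is not written out in \cite{joh}, so we give it here in
its usual form (compare \cite[\S 11]{ste2} and \cite[Definition 2.2.1]{wal}).

Given a bundle gerbe $(R,W,X)$, put $Z_1=W$. For $k\geq 2$ let a point of $Z_k$
be a point of $Y_k$ together with a point of $W$ over each $x_i$. The operators
$\pa$ and $\delta$ are defined for $Z_k\to X^{[k]}$ just as before, and they
commute with pullback from $Y_k$. The bundle gerbe $P\otimes\delta R^*$ has
submersion $Z_2\to X^{[2]}$.

\begin{definition}
A \emph{$D$-trivialisation} of $\cP$ consists of
\begin{enumerate}
\item a bundle gerbe $(R,W,X)$ with curvature $\nu$;
\item a $D$-trivialisation $T\to Z_2$ of $P\otimes\delta R^*$;
\item a flat section $\theta$ of $J\otimes\delta T^*\to Z_3$ with
$\pa\theta=0$ and $\delta\theta=a$.
\end{enumerate}
If one exists then $\cP$ is \emph{$D$-trivial}. Two bundle 2-gerbes $\cP$ and
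$\cP'$ are \emph{$D$-stably isomorphic} if $\cP\otimes\cP'^*$ is $D$-trivial.
\end{definition}

Both $\pa J$ and $\pa\delta T$ are identified with $\delta P$. The equation
$\pa\theta=0$ says that the isomorphism $\theta:\delta T\to J$ respects these
identifications, and $\delta\theta=a$ is the compatibility with the associator.

\section{The Classification of Bundle 2-Gerbes}

We now take markings one step further up the hierarchy.

\begin{definition}
A \emph{marking} $(p,b,j,r)$ of a bundle 2-gerbe consists of a marking $(p,b)$
of $P$, a rough section $j$ of $J$ and a cochain $r\in K^2(X)$ such that
\begin{equation}\label{mark}
\pa j=\delta p,\qquad \delta j=a,\qquad \nabla j=\delta b,\qquad
\eta-Db=\delta r .
\end{equation}
The \emph{spark of the marking} is $h=\nu-Dr$.
\end{definition}

We have $\delta h=\omega-D(\eta-Db)=0$, and $Dh=d\nu$ is the 4-curvature of the
bundle 2-gerbe. So $h$ is a spark in $K^3(M)$, and by \eqref{del} it has a
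class $[h]\in H^3(M,\cD^3)$.

\begin{proposition}[Johnson \cite{joh}]\label{main}
The assignment $\cP\mapsto[h]$ is an isomorphism from the group of $D$-stable
isomorphism classes of bundle 2-gerbes with connection and curvings on $M$ to
$H^3(M,\cD^3)$.
\end{proposition}

\begin{proof}
\emph{Markings exist.} Choose a marking $(p,b)$ of $P$. We arrange the four
equations \eqref{mark} in turn. Lemma \ref{triv}(i) gives $j$ with
$\pa j=\delta p$. The cochain $a-\delta j$ is annihilated by $\pa$ and
$\delta$, so by Lemma \ref{double} it is $\delta u$ with $u\in K^0(X^{[3]})$.
Replacing $j$ by $j+u$ gives $\delta j=a$ and does not change $\pa j$. The
cochain $\nabla j-\delta b$ is annihilated by $\pa$, and also by $\delta$
since $\nabla a=0$. So it is $\delta v$ with $v\in K^1(X^{[2]})$. Replacing $b$
by $b+v$ gives $\nabla j=\delta b$ and does not change $\pa b$. Finally
$\delta(\eta-Db)=F_J-D\nabla j=0$, so Lemma \ref{double} gives $r$.

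\smallskip
\emph{The class does not depend on the marking.} Use a bar for the difference
between the data of two markings. These differences are cochains, and they
satisfy
\[
\pa\bar p=0,\quad \pa\bar b=D\bar p,\quad \pa\bar\jmath=\delta\bar p,\quad
\delta\bar\jmath=0,\quad D\bar\jmath=\delta\bar b,\quad
\delta\bar r=-D\bar b .
\]
Write $\bar p=\pa u$ with $u\in K^0(Y)$. Then $\bar\jmath-\delta u$ is
annihilated by $\pa$ and $\delta$, so after adding an element of
$K^0(X^{[2]})$ to $u$ we have $\bar\jmath=\delta u$. Now $\bar b-Du$ is
annihilated by $\pa$ and $\delta$, so it is $\delta v$ with $v\in K^1(X)$.
Hence $\delta(\bar r+Dv)=0$, so $w=\bar r+Dv$ lies in $K^2(M)$. Since
$\bar h=-D\bar r=-Dw$, the two sparks have the same class.

\smallskip
\emph{The class is additive.} The sum of markings of $\cP$ and $\cP'$ is a
marking of $\cP\otimes\cP'$ with spark $h+h'$. The negative of a marking of
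$\cP$ is a marking of $\cP^*$ with spark $-h$.

\smallskip
\emph{A $D$-trivial bundle 2-gerbe has class zero.} Let $(R,T,\theta)$ be a
$D$-trivialisation. Choose a marking $(p,b)$ of $P$, and a marking $(q,e)$ of
$R$ with spark $r$. Then $(p-\delta q,\,b-\delta e)$ is a marking of
$P\otimes\delta R^*$. By Lemma \ref{triv}(i), after adding an element of
$K^1(X^{[2]})$ to $b$, there is a rough section $t$ of $T$ with
\begin{equation}\label{t}
\pa t=p-\delta q,\qquad \nabla t=b-\delta e .
\end{equation}
By Lemma \ref{triv}(ii) this marking has spark zero, that is,
$\eta-Db=\delta r$. Put $j=\theta+\delta t$, a rough section of $J$ over
$Z_3$. From \eqref{t} we get $\pa j=\delta p$ and $\nabla j=\delta b$, and also
$\delta j=\delta\theta=a$. To see that $j$ comes from $Y_3$, choose $j_0$ over
$Y_3$ with $\pa j_0=\delta p$. Then $\pa(j-j_0)=0$, so $j-j_0$ lies in
$K^0(X^{[3]})$. Thus $(p,b,j,r)$ is a marking of $\cP$. Its spark $\nu-Dr$ is
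zero because $R$ has curvature $\nu$.

\smallskip
\emph{A bundle 2-gerbe with class zero is $D$-trivial.} Take a marking, so that
$h=Dw$ with $w\in K^2(M)$. Replacing $r$ by $r+w$ gives a marking with
$Dr=\nu$. Now $r$ is a spark, so by Lemma \ref{ger}(ii) it is the spark of a
marking $(q,e)$ of a bundle gerbe $R$ on $X$. The curvature of $R$ is $\nu$.
The marking $(p-\delta q,\,b-\delta e)$ of $P\otimes\delta R^*$ has spark
$\delta r-\delta r=0$. Lemma \ref{triv}(ii) therefore gives a
$D$-trivialisation $T$ with a rough section $t$ satisfying \eqref{t}. Put
$\theta=j-\delta t$. Then
\[
\nabla\theta=\delta b-\delta b=0,\qquad
\pa\theta=\delta p-\delta p=0,\qquad
\delta\theta=\delta j=a .
\]
By Lemma \ref{bun}(i) $\theta$ is flat, so $(R,T,\theta)$ is a
$D$-trivialisation of $\cP$.

\smallskip
\emph{Every class occurs.} Let $h\in K^3(M)$ be a spark. By Lemma \ref{spark}
we have $h=\nu-Dr$, with $\nu$ smooth, on the disjoint union $X$ of an open
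cover of $M$. Then $D\delta r=\delta\nu$, so by Lemma \ref{ger}(ii) $\delta r$
is the spark of a marking $(p,b)$ of a bundle gerbe $P$ on $X^{[2]}$. The
curvature of $P$ is $\delta\nu$. The marking $(\delta p,\delta b)$ of
$\delta P$ has spark $\delta\delta r=0$, so Lemma \ref{triv}(ii) gives a
$D$-trivialisation $J$ with an adapted rough section $j$. Put $a=\delta j$.
Then
\[
\nabla a=\delta\delta b=0,\qquad \pa a=\delta\delta p=0,\qquad
\delta a=\delta\delta j=0 .
\]
By Lemma \ref{bun}(i) $a$ is flat. So we have a bundle 2-gerbe, and $(p,b,j,r)$
is a marking of it with spark $h$.

\smallskip
We have shown that $\cP\otimes\cP'^*$ is $D$-trivial exactly when $[h]=[h']$.
Hence $D$-stable isomorphism is an equivalence relation, and $\cP\mapsto[h]$ is
a bijection from its classes to $H^3(M,\cD^3)$ which takes tensor products to
sums.
\end{proof}

Markings pull back, so the isomorphism is natural in $M$. We have used no good
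covers or partitions of unity, so the proof applies equally to Fr\'echet
manifolds such as path spaces. It also applies with every $\Omega^k$, $k\geq1$,
replaced by zero. There are then no connections, `flat' just means smooth, and
the classifying group is $H^3(M,\uu)$. In this way Stevenson's triviality
theorem is obtained by the same argument.

\section{Comparison with the Local Data}

We recall the cocycle used in \cite{joh}. Take a good cover $\{U_\alpha\}$ of
$M$ with sections $\xi_\alpha:U_\alpha\to X$. Pull all of the data back along
the maps $(\xi_{\alpha_1},\dots,\xi_{\alpha_k})$ into $X^{[k]}$, so that
$\delta$ becomes the \v{C}ech coboundary. Choose bundles $L_{\alpha\beta}$ with
isomorphisms $\pa L_{\alpha\beta}\cong P_{\alpha\beta}$ which respect the
product. The bundle $\delta L\otimes J^*$ descends to $U_{\alpha\beta\gamma}$,
and we choose a smooth section $\sigma_{\alpha\beta\gamma}$ of it there.
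Johnson's cocycle is
$(g_{\alpha\beta\gamma\delta},\kappa_{\alpha\beta\gamma},
\chi_{\alpha\beta},\nu_\alpha)$, where
\[
g=a+\delta\sigma,\qquad \kappa=\nabla\sigma,\qquad \chi=\eta-F_L .
\]

\begin{proposition}
The class of $(g,\kappa,\chi,\nu)$ in $H^3(M,\cD^3)$ is $[h]$.
\end{proposition}

\begin{proof}
Take a marking $(p,b,j,r)$. By Lemma \ref{lift} there are rough sections
$l_{\alpha\beta}$ of $L_{\alpha\beta}$ with $\pa l=p$. The cochains
$v=\nabla l-b$ and $u=\sigma-\delta l+j$ are annihilated by $\pa$, so
$v_{\alpha\beta}\in K^1(U_{\alpha\beta})$ and
$u_{\alpha\beta\gamma}\in K^0(U_{\alpha\beta\gamma})$. Equations \eqref{mark}
give
\[
(g,\kappa,\chi,\nu)=(0,0,0,h)+(\delta u,\ \delta v+Du,\ \delta r-Dv,\ Dr).
\]
The last term is the total coboundary of $(u,v,r)$ in the \v{C}ech complex of
$C=K/\Omega^{>3}$. So the cocycle and the global section $h$ have the same
class in $H^3(M,C)$, which is the group through which \eqref{del} was defined.
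\end{proof}

\end{document}
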